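# Self-Binding and Stripe Order of Tilted Dipolar Bosons in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons in a plane that interact through tilted dipoles and a short-range repulsion. Variational calculations predict a gas, a striped liquid and a homogeneous self-bound liquid. We derive rigorous results for the full many-body Hamiltonian. For every tilt short of in-plane polarization, the energy per particle increases strictly with density, so no bulk liquid is the ground state at zero pressure. Just above the critical tilt we solve the model to leading order. We find the exact self-binding boundary, which lies at a core radius 1.51 times the two-body threshold. On the bound side we obtain the exact equation of state and prove that the ground state is striped.

## I. Introduction

Dipolar Bose gases can hold themselves together without a trap. Self-bound droplets have been made from magnetic atoms [1,2] and from polar molecules [3]. In a planar geometry, the angle $\theta$ between the dipoles and the plane normal is a further control parameter. Below $\theta_c=\arcsin(1/\sqrt3)$ the interaction is repulsive, and stripes have been found numerically at high density [4]. Above $\theta_c$ an attractive sector opens and self-binding becomes possible.

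Staudinger, Hufnagl, Mazzanti and Zillich [5] studied this regime with the hypernetted-chain Euler-Lagrange (HNC-EL) method. They reported a gas, a homogeneous self-bound liquid, and a striped liquid inferred from an instability of their homogeneous solution. Sánchez-Baena [6] found three similar phases with an extended Gross-Pitaevskii functional in a quasi-two-dimensional trap. He noted that Gaussian trial stripes prefer infinite separation. He also observed that the planar liquids of Ref. [5] appear only when there is a two-body bound state. Both phase diagrams rest on approximations.

In this work we prove three results for the Hamiltonian of Ref. [5]:

1. For all $\theta<\pi/2$ and all core radii, the pressure is positive at every density. The homogeneous self-bound liquid is therefore never the thermodynamic ground state.
2. As $\theta\downarrow\theta_c$, the self-binding boundary obeys an explicit power law. Many particles bind in a wide window where two do not.
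3. In the same limit, the bound side is a stripe phase with an explicit energy and spacing.

The mechanism behind the first result is the negative logarithmic line tension of dipolar layers. Spivak and Kivelson [7] used it in a heuristic argument against phase coexistence, and it has been discussed for dipolar bosons [8]. Biskup, Chayes and Kivelson [9] proved a version for classical Ising models. Our proof treats continuum quantum particles with a sign-changing interaction and assumes nothing about correlations. Concerning the second result, binding without a dimer is known in two dimensions for potentials with an outer barrier [10]. Long dipolar chains were found variationally to bind more easily than pairs in multilayers [11].

## II. Methodology

We use the dipolar units of Ref. [5], $\hbar=m=r_0=1$. With the dipoles in the $xz$-plane,

$$H=-\frac12\sum_i\Delta_i+\sum_{i<j}v(\mathbf r_{ij}),\qquad v(\mathbf r)=\frac{y^2-\delta x^2}{r^5}+\frac{C_{\rm h}^{12}}{r^{12}},\tag{1}$$

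where $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$ and $\delta=3\sin^2\theta-1$. The critical tilt is $\delta=0$.

Trial states need not be symmetric. Replacing $\Psi$ by the square root of the symmetrized $|\Psi|^2$ does not raise the energy.

Let $E_N$ be the lowest energy in the whole plane. Separating clusters gives $E_{N+M}\le E_N+E_M$, and Appendix A shows $E_N\ge-CN$. Here and below, $C$ and $c$ are positive constants independent of $N$. Thus

$$e_0=\lim_N E_N/N=\inf_N E_N/N\le0\tag{2}$$

exists. The system is *self-bound* if $e_0<0$, and a *gas* otherwise.

Let $e(\rho)$ be the ground-state energy per particle in a Dirichlet square, in the thermodynamic limit at density $\rho$. For a stable pair potential that is $O(r^{-3})$ at infinity, this limit exists and $\rho e(\rho)$ is convex [12]. A sparse array of nearly optimal clusters shows that $e(0^+)=e_0$.

Our main tool is to cut a state into strips along $x$ by sliding localization [13]. If real Lipschitz functions satisfy $\sum_\alpha\xi_\alpha^2=1$, then

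$$\sum_\alpha\|\nabla(\xi_\alpha\Psi)\|^2=\|\nabla\Psi\|^2+\Big\langle\sum_\alpha|\nabla\xi_\alpha|^2\Big\rangle.\tag{3}$$

For $b\le L$, let $\chi(y)$ equal $\sin(\pi y/2b)$ on $[0,b]$, one on $[b,L]$, $\cos[\pi(y-L)/2b]$ on $[L,L+b]$, and zero elsewhere. Put $\chi_n(y)=\chi(y-nL-t)$. The factors $\prod_i\chi_{n_i}(y_i)$ assign each particle to a strip.

Averaged over $t\in[0,L]$, this costs the kinetic energy $\pi^2/(8bL)$ per particle. A pair is separated with probability $p(y)=1-L^{-1}\int\chi^2(t)\chi^2(t+y)\,dt$. Since $\chi^2$ is the indicator of $[0,L]$ convolved with a probability density on $[0,b]$,

$$|Lp(y)-\min(|y|,L)|\le b.\tag{4}$$

We also use positive definiteness. If $F\ge0$ is continuous, integrable and positive definite, then in the thermodynamic limit every configuration obeys

$$\frac1N\sum_{i,j}F(\mathbf r_{ij})\ge\rho\int F\,d^2r-o(1).\tag{5}$$

To see this, expand the nonnegative $F$-energy of the particles minus a uniform background on a slightly larger square.

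## III. Energy and Stability

A bulk liquid has an energy minimum at some positive density. To test for one, we define the mean density that a particle sees within a distance $L$,

$$\bar\rho(L)=\frac1{N\pi L^2}\Big\langle\sum_{i,j}e^{-r_{ij}^2/L^2}\Big\rangle=\int\!\frac{d^2k}{(2\pi)^2}\,e^{-k^2L^2/4}S(\mathbf k).\tag{6}$$

Here $S(\mathbf k)=\langle|\sum_je^{i\mathbf k\cdot\mathbf r_j}|^2\rangle/N\ge0$, so $\bar\rho$ is nonincreasing in $L$.

**Theorem 1.** *Let $0\le\theta<\pi/2$ and $C_{\rm h}>0$. There is a constant $C$, depending only on $C_{\rm h}$, such that every $N$-particle state with energy $N\bar e$ satisfies*

$$\bar e-\frac{E_N}N\ge\frac{2\cos^2\theta\;\bar\rho(L)\ln L-C(1+\bar e_+)}{L}\tag{7}$$

*for all $L>1$, where $\bar e_+=\max(\bar e,0)$. Consequently:*

*(a) For every $\rho>0$,*

$$e(\rho)-e_0\ge2\rho\cos^2\theta\,\exp\Big[-1-\frac{C(1+e(\rho)_+)}{2\rho\cos^2\theta}\Big]>0.\tag{8}$$

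*The pressure $\rho^2e'(\rho)$, with either one-sided derivative, is strictly positive.*

*(b) Every $N$-body ground state in free space has $\bar\rho(L)\le C/(2\cos^2\theta\ln L)$, uniformly in $N$.*

*Proof.* Cut the state with $b=1$. By subadditivity, the internal energies of the strips add up to at least $E_N$. Therefore

$$N\bar e\ge E_N-\frac{\pi^2N}{8L}+\Big\langle\sum_{i<j}v(\mathbf r_{ij})p(y_{ij})\Big\rangle.\tag{9}$$

Set

$$G_L(r)=\frac{e^{-r^2/L^2}-e^{-r^2}}{r^2}=\int_1^L2t^{-3}e^{-r^2/t^2}dt.$$

Appendix A shows that, although $v$ changes sign,

$$L\Big\langle\sum_{i<j}vp\Big\rangle\ge\frac{2\cos^2\theta}{\pi}\Big\langle\sum_{i<j}G_L(r_{ij})\Big\rangle-CN(1+\bar e_+).\tag{10}$$

Since $G_L(0)\le1$,

$$\Big\langle\sum_{i<j}G_L\Big\rangle\ge\pi N\int_1^L\bar\rho(t)\frac{dt}t-\frac N2\ge\pi N\bar\rho(L)\ln L-\frac N2.$$

This proves (7). Setting $\bar e=E_N/N$ gives (b).

In the thermodynamic limit, (5) gives $\bar\rho(L)\ge\rho$. Optimizing $L$ in (7) then yields (8). By convexity, the pressure is nonnegative and nondecreasing. If it vanished at $\rho_1>0$, then $e$ would equal $e_0$ on $(0,\rho_1]$, contradicting (8). ∎

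The theorem covers the whole parameter range of Ref. [5]. The minimum at $\rho_{\rm eq}$ found there is absent from the exact equation of state. Any bulk state, homogeneous or modulated, lowers its energy by breaking into sufficiently wide stripes that move apart. By (b), large ground-state droplets develop no interior of fixed density.

The guaranteed gain is exponentially small, and we have not optimized $C$. The HNC-EL liquid may therefore still describe metastable states or droplets of moderate size.

## IV. Phase Diagram

It remains to locate the boundary between the gas and self-bound matter. Since $H$ increases with $C_{\rm h}$, we define the thresholds

$$C_{\rm h}^{(\infty)}=\sup\{C_{\rm h}:e_0<0\},\qquad C_{\rm h}^{(2)}=\sup\{C_{\rm h}:E_2<0\}.$$

For small $\delta>0$, two dipoles on the $x$-axis gain $\delta/x^3$ and pay a transverse zero-point energy $x^{-5/2}$. This suggests measuring lengths in units of $\delta^2$ and energies in units of $\delta^{-5}$. With $\mu=\sqrt\delta$ and $\kappa=C_{\rm h}^{12}\delta^{-19}$, the Hamiltonian becomes exactly

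$$h=T_x+K-A,\qquad K=T_y+U+\kappa R.\tag{11}$$

Here $T_y=-\frac{\mu^2}2\sum_i\partial_{y_i}^2$, and $T_x$ is defined likewise. The terms $U$, $R$ and $A$ are the sums over pairs of $u=y^2/(\mu^2r^5)$, $r^{-12}$ and $x^2/r^5$, respectively.

An equally spaced chain of line density $\lambda$, with harmonic transverse motion, has the energy per particle

$$\epsilon(\lambda)=\Gamma\lambda^{5/2}-\zeta_3\lambda^3+\kappa\zeta_{12}\lambda^{12},\tag{12}$$

where $\zeta_s$ is the Riemann zeta function at $s$, and

$$\Gamma=\int_0^{2\pi}\frac{dq}{4\pi}\,\omega(q),\qquad\omega(q)^2=8\sum_{m\ge1}\frac{\sin^2(mq/2)}{m^5}.\tag{13}$$

Appendix B gives $0.921<\Gamma<0.924$. Define

$$\lambda_*=\Big(\frac{19\Gamma}{18\zeta_3}\Big)^2,\qquad\kappa_\infty=\frac{\zeta_3}{19\zeta_{12}\lambda_*^9},\qquad\kappa_2=\frac1{19}\Big(\frac{18}{19}\Big)^{18}.\tag{14}$$

The function $\epsilon$ takes negative values exactly when $\kappa<\kappa_\infty$. The dimer energy $x^{-5/2}-x^{-3}+\kappa x^{-12}$ does so exactly when $\kappa<\kappa_2$.

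**Theorem 2.** *As $\theta\downarrow\theta_c$,*

$$\frac{C_{\rm h}^{(\infty)}}{\delta^{19/12}}\to\kappa_\infty^{1/12}\approx1.09,\qquad\frac{C_{\rm h}^{(2)}}{\delta^{19/12}}\to\kappa_2^{1/12}\approx0.72.\tag{15}$$

*For fixed $0<\kappa<\kappa_\infty$, we have $\delta^5e_0\to\min_\lambda\epsilon(\lambda)$.*

The ratio of the thresholds tends to approximately $1.51$. Thus a dimer is not needed for self-binding, even in strictly two dimensions. A chain has less zero-point energy per bond than a dimer, since $\Gamma<1$, and more attraction, since $\zeta_3>1$.

The proof uses two lemmas. For $x_1<\dots<x_n$, let $Z$ be the bottom of the spectrum of $-\frac12\sum_i\partial_{Y_i}^2+\sum_{i<j}Y_{ij}^2/|x_{ij}|^5$. The energy of this general chain is

$$\mathcal E=Z-A_0+\kappa R_0,\qquad A_0=\sum_{i<j}|x_{ij}|^{-3},\qquad R_0=\sum_{i<j}x_{ij}^{-12}.\tag{16}$$

The first lemma, proved in Appendix B, says that equal spacing is optimal.

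**Lemma 1.** *(a) $\mathcal E\ge(\kappa-\kappa_\infty)R_0$.*

*(b) If $\kappa\le\kappa_\infty$ and the points lie in an interval of length $D$, then $\mathcal E\ge n\epsilon(\lambda)$ for some $\lambda\ge\max\{\lambda_*,(n-14)/D\}$.*

The second, proved in Appendix C, reduces the planar problem to chains uniformly in $N$.

**Lemma 2.** *Fix $\kappa>0$ and $0<\eta<1/2$. Suppose that $\gamma\ge0$ and that $\mathcal E\ge-\gamma n$ for all chains with $n\le N$. Then $h+C\eta K\ge-\gamma N$ for $\mu\le\mu_0(\kappa,\eta)$, where $C$ depends only on $\kappa$.*

*Proof of Theorem 2.* The trial states of Appendix D give $\limsup\delta^5e_0\le\epsilon(\lambda)$ for every $\lambda$. For small $\delta$ they show binding when $\kappa<\kappa_\infty$, and two-body binding when $\kappa<\kappa_2$.

For the converse, take $\kappa=\kappa_\infty$. Lemma 1(a) allows $\gamma=0$ in Lemma 2, so

$$T_x+K-\frac{A}{1+C\eta}\ge0\quad\text{for all }N.$$

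In the original units this operator is (1), with $\delta$ replaced by $\delta'=\delta/(1+C\eta)$ and with the same $C_{\rm h}$. Hence

$$C_{\rm h}^{(\infty)}(\delta')\le\kappa_\infty^{1/12}\,[(1+C\eta)\delta']^{19/12}$$

for all small $\delta'$. Letting $\eta\to0$ proves the first limit. The same argument with $N=2$ and $\kappa=\kappa_2$ proves the second.

Finally, Lemma 1(b) allows $\gamma=-\min\epsilon$. Appendix A gives $K\le2h+CN$, so the error in Lemma 2 vanishes with $\eta$. This proves the limit of $\delta^5e_0$. ∎

## V. Stripe Phase

We now turn to positive density. Two parallel chains repel each other because $\int dx\,y^2/r^5=4/(3y^2)$. The next theorem shows that no state improves on a periodic array of chains at leading order.

**Theorem 3.** *Fix $0<\kappa\le\kappa_\infty$ and $\tilde\rho>0$, and let $\rho=\tilde\rho\,\delta^{-7/2}$. Then*

$$\lim_{\delta\downarrow0}\delta^5e(\rho)=\min_{\lambda>0}\Big[\epsilon(\lambda)+\frac{2\pi^2}9\frac{\tilde\rho^2}\lambda\Big].\tag{17}$$

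*The minimum is attained at the unique $\lambda\ge\lambda_*$ with $\lambda^2\epsilon'(\lambda)=2\pi^2\tilde\rho^2/9$.*

*Let $d_{\rm s}=\delta^{3/2}\lambda/\tilde\rho$. For any fixed $J>0$, the ground-state average of $\cos(2\pi y_{ij}/d_{\rm s})$ over the pairs with $r_{ij}\le Jd_{\rm s}$ tends to one. The thermodynamic limit is taken first.*

Thus the pair correlations are modulated along $y$ with full contrast, across any fixed number of stripes. By convexity, (17) can be differentiated. The pressure is then $\delta^{-17/2}\,4\pi^2\tilde\rho^3/(9\lambda)$ to leading order.

The lower bound combines the linear programming method of Cohn and Kumar [14] with an average over slanted lines, as in slicing arguments for classical stripes [15]. We work in the units of (11). Fix $\sigma>0$ and put $d=\sigma/\mu$, $B=2\pi^2/(9\sigma^2)$ and $D=\eta^{-2}$. With $\operatorname{sinc}t=\sin t/t$, the function

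$$f(y)=\frac{1-\operatorname{sinc}^2(\pi y/d)}{y^2}=\frac{4\pi^2}{3d^2}\int_0^1(1-k)^3\cos\frac{2\pi ky}d\,dk\tag{18}$$

is positive definite. So is the tent function $\Lambda(x)=D^{-1}(1-|x|/D)_+$, and therefore so is

$$F(x,y)=\frac{f(y)}{\mu^2}\int\frac{\Lambda(x-\tau y)}{(1+\tau^2)^{5/2}}\,d\tau.\tag{19}$$

From $f(0)=\pi^2/(3d^2)$ and $\int f=2\pi^2/(3d)$ we obtain

$$0\le F\le F(0)=\frac{2B}D,\qquad\int F\,d^2r=\frac{8\pi^2}{9\mu\sigma}.$$

Appendix C proves the following extension of Lemma 2.

**Lemma 3.** *Suppose that $\gamma\ge0$ and that $\mathcal E-Bn(n-1)/D\ge-\gamma n$ for all chains in an interval of length $D$. Then, for $\mu\le\mu_0(\kappa,\eta,\sigma)$,*

$$h+C\eta K\ge-\gamma N+(1-\eta)^5\sum_{i<j}F(\mathbf r_{ij})+W,\tag{20}$$

*where $W\ge0$ is the sum of $u\operatorname{sinc}^2(\pi y/d)$ over the pairs with $r\ge D/\eta$.*

*Proof of Theorem 3.* Appendix D gives the upper bound in (17). For the lower bound, Lemma 1(b) allows

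$$-\gamma=\min_{\lambda'\ge\lambda_*}[\epsilon(\lambda')-B\lambda']-13B/D.$$

Apply (5) at the scaled density $\mu\tilde\rho$ and use $K\le2h+CN$. Letting $\mu\to0$ and then $\eta\to0$ gives

$$\liminf\delta^5e(\rho)\ge\frac{4\pi^2\tilde\rho}{9\sigma}+\min_{\lambda'\ge\lambda_*}[\epsilon(\lambda')-B\lambda'].\tag{21}$$

The function $\epsilon'(\lambda)/\lambda^2$ is convex and tends to infinity. At $\lambda_*$ it equals $12(\kappa-\kappa_\infty)\zeta_{12}\lambda_*^9\le0$. So on $[\lambda_*,\infty)$ the derivative $\epsilon'$ is nonpositive up to some point, and then increases strictly from zero to infinity.

The equation for $\lambda$ in the theorem therefore has a unique solution. Choose $\sigma=\lambda/\tilde\rho$, so that $B=\epsilon'(\lambda)$. The minimum in (21) is then attained at $\lambda'=\lambda$, and the right side equals $\epsilon(\lambda)+2\pi^2\tilde\rho^2/(9\lambda)$. This proves (17).

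Because the two bounds match, (20) forces $\langle W\rangle/N\le C\eta+o(1)$ in the ground state, where $C$ now also depends on $\tilde\rho$. For $r\le Jd$,

$$u\operatorname{sinc}^2\frac{\pi y}d=\frac{d^2\sin^2(\pi y/d)}{\pi^2\mu^2r^5}\ge\frac{\sin^2(\pi y/d)}{\pi^2\sigma^2J^5d}.$$

The mean number of pairs with $r<D/\eta$ is at most $(D/\eta)^{12}\langle R\rangle$, which is $O(N)$ at fixed $\eta$. Since $d\to\infty$, the mean sum of $\sin^2(\pi y/d)$ over all pairs with $r\le Jd$ is at most $Nd\,[C_J\eta+o(1)]$.

On the other hand, divide the box into squares of side $Jd/\sqrt2$. The Cauchy-Schwarz inequality gives at least $N(\lambda J^2d/4-1/2)-o(N)$ such pairs. The average of $\sin^2(\pi y/d)$ therefore tends to zero. In the original units, $d$ is $d_{\rm s}$. ∎

## VI. Conclusion

We have shown that tilted dipolar bosons in a plane have no self-bound bulk ground state for any $\theta<\pi/2$. This removes the homogeneous self-bound liquid from the ground-state phase diagram of Ref. [5]. Near the critical tilt, we have established a stripe phase directly from the Hamiltonian and found its energy, spacing and self-binding boundary. That boundary lies well beyond the two-body threshold.

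Theorems 2 and 3 are asymptotic. They do not give numerical boundaries at the angles of Ref. [5], where $\delta>1$, and the densities in Theorem 3 are large in dipolar units. Stripe order at infinite distance, superfluidity, and the case $\theta=\pi/2$ are not settled here.

## Appendix A: Pair Sums

Let $s_i$ be the distance from particle $i$ to its nearest neighbor. Charge each pair to the member with the smaller $s$. The partners charged to $i$ are at least $s_i$ apart, so at most $9t^2/s_i^2$ of them lie within a distance $t\ge s_i$. For nonincreasing $\varphi\ge0$ it follows that

$$\sum_{i<j}\varphi(r_{ij})\le\frac9\pi\sum_is_i^{-2}\int\varphi(\max(r,s_i))\,d^2r.\tag{A1}$$

If $r^a\varphi(r)$ is nonincreasing for some $a>2$, this gives

$$\sum_{i<j}\varphi(r_{ij})\le\frac{9a}{a-2}\sum_i\varphi(s_i).\tag{A2}$$

Also $\sum_{i<j}r_{ij}^{-12}\ge\frac12\sum_is_i^{-12}$. The dipolar part $v_{\rm d}$ of $v$ obeys $|v_{\rm d}|\le2r^{-3}$. Hence

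$$H\ge\tfrac14C_{\rm h}^{12}\sum_is_i^{-12}-CN.$$

This proves stability, and shows that $Q=N+\sum_is_i^{-12}$ satisfies $\langle Q\rangle\le CN(1+\bar e_+)$. In the units of (11), the same estimates give $A\le\kappa R/2+CN$, and so $K\le2h+CN$.

We now prove (10). In polar coordinates, $|y|v_{\rm d}=\Omega(\phi)/r^2$ with

$$\Omega=(1-3\sin^2\theta\cos^2\phi)|\sin\phi|.$$

The angular mean of $\Omega$ is $(2/\pi)\cos^2\theta$. By (4),

$$|Lp\,v_{\rm d}-\Omega G_L|\le4r^{-3}+4\min(L^{-2},Lr^{-3}).$$

The last term has an integral independent of $L$. By (A1) and (A2), the pair sum of this error is at most $CQ$.

The core contribution is positive. It thus suffices to show $|\sum_{i<j}g(\mathbf r_{ij})|\le CQ$ for $g=\Omega_0G_L$, where $\Omega_0$ is $\Omega$ minus its mean. We follow the standard argument for singular integrals [16].

Put $\psi=r^2G_L$ and $\beta=|\cos(\phi-\phi_{\mathbf k})|$. Since $\Omega_0$ has zero mean,

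$$\hat g(\mathbf k)=\int d\phi\,\Omega_0(\phi)\int_0^\infty\cos(kr)\,[\psi(r/\beta)-\psi(r)]\frac{dr}r.$$

By Frullani's formula, each of the two Gaussians in $\psi$ contributes at most $\ln(1/\beta)$ to the modulus of the inner integral. Hence $|\hat g|\le C$ uniformly in $L$.

Now smear each particle over a disc of radius $1/2$, obtaining a density $n(\mathbf r)$. Since $|g|\le C$ and $|\nabla g|\le Cr^{-3}$, each pair term changes by at most $Cr^{-3}$. The diagonal terms add $O(N)$. The smeared sum is bounded in modulus by

$$\|\hat g\|_\infty\int n^2\le C\Big(N+\sum_{i<j}r_{ij}^{-3}\Big)\le CQ.$$

This proves (10).

## Appendix B: Chain Energy

*Zero-point energy.* Let $\hat\omega$ be the convolution operator on $\ell^2(\mathbb Z)$ with symbol $\omega(q)$. With unit vectors $\mathbf e_i$, define

$$\mathbf g_{ij}=\sqrt2\,|i-j|^{-5/2}\,\hat\omega^{-1}(\mathbf e_i-\mathbf e_j).$$

These vectors are square summable, and (13) says that $\sum_{i<j}\mathbf g_{ij}\mathbf g_{ij}^T=1$. Let $\mathbf V(Y)$ consist of the components $1,\dots,n$ of

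$$\sum_{1\le i<j\le n}\sqrt2\,|x_{ij}|^{-5/2}\,Y_{ij}\,\mathbf g_{ij}.$$

Then $\frac12|\mathbf V|^2\le\sum_{i<j}Y_{ij}^2/|x_{ij}|^5$. The inequality $\|(\nabla+\mathbf V)\Phi\|^2\ge0$ gives

$$Z\ge\tfrac12\operatorname{div}\mathbf V=\sum_{m,i}\Gamma_m\Big(\frac m{x_{i+m}-x_i}\Big)^{5/2},\tag{B1}$$

where

$$\Gamma_m=\frac4{m^5}\int_0^{2\pi}\frac{dq}{2\pi}\,\frac{\sin^2(mq/2)}{\omega(q)},\qquad\sum_m\Gamma_m=\Gamma.$$

Write $\omega^2=8\sin^2(q/2)(1+z)$. Since $|\sin mt|\le m|\sin t|$, we have $0\le z\le\zeta_3-1$. Moreover,

$$\int_0^{2\pi}\frac{dq}{2\pi}\frac{\sin^2(mq/2)}{\sin(q/2)}=\frac2\pi\beta_m,\qquad\beta_m=\sum_{k=1}^m\frac1{2k-1}\in[1,m].$$

It follows that $m^{-5}/\zeta_3\le\Gamma_m/\Gamma\le m^{-4}$. In particular,

$$\frac{m^{-12}}{\zeta_{12}}\le\frac{\Gamma_m}\Gamma\le\frac{m^{-3}}{\zeta_3}\qquad(m\ge2).\tag{B2}$$

To estimate $\Gamma$, average with the weight $\sin(q/2)$. Then $\Gamma$ is $2\sqrt2/\pi$ times the mean of $\sqrt{1+z}$, and the mean of $z$ is $\sum_{m\ge2}\beta_m/m^5\approx0.0507$. The bounds $1+z/2-z^2/8\le\sqrt{1+z}\le1+z/2$ give $0.921<\Gamma<0.924$.

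*Equal spacing.* We use convexity in the spacings, as in classical crystallization proofs [17]. For $\lambda>0$ and $a\ge0$, let

$$S_m^{(a)}=\sum_{i=1}^{n-m}\Big(\frac m{\lambda(x_{i+m}-x_i)}\Big)^a.$$

Jensen's inequality gives $S_m^{(a)}\le S_1^{(a)}$. For $a<3$ and $\alpha=9/(12-a)$, Young's inequality gives

$$S_m^{(3)}\le\alpha S_m^{(a)}+(1-\alpha)S_m^{(12)}.$$

Average this over probability weights $p_m$ that obey the bounds in (B2). Moving weight from $m\ge2$ to $m=1$ can only increase an average of $S_m$. We may therefore replace the weights by $m^{-3}/\zeta_3$ on the left and by $m^{-12}/\zeta_{12}$ in the last term.

The choice $a=5/2$ and $p_m=\Gamma_m/\Gamma$, together with (B1), yields

$$\frac{A_0}{\zeta_3\lambda^3}\le\frac{18}{19}\frac Z{\Gamma\lambda^{5/2}}+\frac1{19}\frac{R_0}{\zeta_{12}\lambda^{12}}.\tag{B3}$$

The choice $a=0$ and $p_m=m^{-12}/\zeta_{12}$ yields

$$\frac{A_0}{\zeta_3\lambda^3}\le\frac34n+\frac14\frac{R_0}{\zeta_{12}\lambda^{12}}.\tag{B4}$$

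At $\lambda=\lambda_*$, (B3) reads $A_0\le Z+\kappa_\infty R_0$. This is Lemma 1(a).

For part (b), define $\bar\lambda$ by $R_0=n\zeta_{12}\bar\lambda^{12}$. If $\bar\lambda<\lambda_*$, part (a) gives

$$\mathcal E\ge n(\kappa-\kappa_\infty)\zeta_{12}\lambda_*^{12}=n\epsilon(\lambda_*).$$

Otherwise, combine (B3) and (B4) at $\bar\lambda$ with the weights $\tau=(\lambda_*/\bar\lambda)^{1/2}$ and $1-\tau$. The result is $A_0\le Z+n(\zeta_3\bar\lambda^3-\Gamma\bar\lambda^{5/2})$, that is, $\mathcal E\ge n\epsilon(\bar\lambda)$.

Finally, $\sum_i(x_{i+m}-x_i)\le mD$. Jensen's inequality gives

$$R_0\ge\sum_{m<n}\frac{(n-m)^{13}}{(mD)^{12}}\ge\frac{\zeta_{12}n^{13}}{D^{12}}\Big(1-\frac{14}n\Big).$$

Hence $\bar\lambda\ge(n-14)/D$, and $\lambda=\max(\bar\lambda,\lambda_*)$ satisfies (b).

## Appendix C: Reduction to Chains

We prove Lemma 3. Lemma 2 follows by omitting Step 2 and setting $B=0$.

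Drop $T_x\ge0$ and treat the $x_i$ as parameters. With $Y=y/\mu$, we have $T_y=-\frac12\sum_i\partial_{Y_i}^2$ and $u=Y^2/r^5$. Given $\eta$ and $D=\eta^{-2}$, we first choose $\ell$ large and then $\mu$ small, both independently of $N$. Each error below is at most $C\eta K$.

*Step 1: an uncertainty bound.* Let $w(r)=\min(r^{-5/2},\mu^{-2}r^{-3})$. In the spirit of Dyson's lemma [18], we claim that

$$\sum_{i<j}w(r_{ij})\le C(T_y+U).\tag{C1}$$

Fix all coordinates except $y_i$, and let $U_i=\sum_{j\ne i}u(\mathbf r_{ij})$. At $y_i=y_0$, let $j$ be the nearest neighbor, at distance $s$. Put $a=\frac12\min(\mu s^{5/4},s)$ and $I=[y_0-a,y_0+a]$.

On the outer quarter of $I$ pointing away from $y_j$, we have $|y-y_j|\ge a/2$ and $r_{ij}\le3s/2$. So $U_i\ge c\,w(s)$ there. Average the inequality $|\Psi(y_0)|^2\le2|\Psi(y)|^2+2a\int_I|\Psi'|^2$ over that quarter. Since $w(s)a^2\le\mu^2$,

$$w(s)|\Psi(y_0)|^2\le\frac Ca\int_I\big(\mu^2|\Psi'|^2+U_i|\Psi|^2\big)\,dy.$$

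The nearest-neighbor distance is 1-Lipschitz, so $a$ varies by a bounded factor on $I$. Integrating over $y_0$ and summing over $i$ gives $\sum_iw(s_i)\le C(T_y+U)$. Now (A2) with exponent $5/2$ proves (C1).

*Step 2: the long-range repulsion.* We have the pointwise bound

$$(1-\eta)^5F\le u\Big[1-\operatorname{sinc}^2\frac{\pi y}d\Big]1_{r\ge D/\eta}+2B\Lambda(x)1_{|Y|\le\ell}+\eta(u+r^{-12}).\tag{C2}$$

There are three cases.

- Let $r\ge D/\eta$. By (19), $F$ is $y^2f(y)$ times the convolution of $u$ with $\Lambda$ in $x$. That convolution is at most $(1-\eta)^{-5}u$.
- Let $r<D/\eta$ and $|Y|>\ell$. Then $F\le2B/D\le\eta u$ for large $\ell$.
- Let $r<D/\eta$ and $|Y|\le\ell$. Then $F\le2B\Lambda(x)+B\mu\ell/D^2$, and the last term is at most $\eta r^{-12}$ for small $\mu$.

Thus the part of $U$ with $r\ge D/\eta$ supplies the last two terms of (20). The price is an additional pair attraction $2B\Lambda(x)1_{|Y|\le\ell}$.

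*Step 3: columns.* Divide the $x$-axis into intervals of length $D$ with a uniformly random offset. Two particles share a column with probability $D\Lambda(x)$.

The mean attraction across columns is at most $r^{-3}\min(1,r/D)$ per pair. For $\mu^2\le\eta$ this is at most $\eta w(r)$, so (C1) controls it. Within a column, pairs with $|Y|>\ell$ have $x^2/r^5\le D^2u/\ell^2\le\eta u$.

Call a pair *linked* if it shares a column and has $|Y|\le\ell$. Only linked pairs still attract, each with strength $x^2/r^5+2B/D$.

*Step 4: strips.* We cut only those particles that have a close companion, so that isolated particles pay no localization energy.

Let $m_i$ be the smallest $|Y_{ij}|$ within the column of $i$, with $m_i=\infty$ if $i$ is alone. Let $\alpha_i$ equal $0$ for $m_i\le\ell$ and $\pi/2$ for $m_i\ge2\ell$, interpolating linearly. Label particle $i$ as free with amplitude $\sin\alpha_i$. Assign it to strip $n$ with amplitude $\cos\alpha_i\,\chi_n(Y_i)$, where $b=\ell$ and $L=\ell^2$.

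The squared amplitudes sum to one for each $i$, so the errors in (3) add. Their total is at most $C\ell^{-2}\#\{i:m_i<2\ell\}$. For small $\mu$, each such particle has a neighbor within $2D$. The error is therefore at most $C\ell^{-2}D^{12}R\le\eta R$.

Members of a linked pair are never free. By (4), they are separated with probability at most $2/\ell$. They also have $r\le2D$, so the attraction lost in this way is at most $\eta R$ for large $\ell$.

A *cell* consists of the particles with the same column and strip label. Drop the repulsion between cells and the energy of the free particles. Extend the attraction to all pairs in a cell. These changes only lower the energy.

*Step 5: one cell.* In a cell, $|y_{ij}|\le2\mu\ell^2$, so $r_{ij}<D/\eta$ and $u$ is still available. The pair potential is

$$u+\kappa r^{-12}-x^2/r^5-2B/D\ \ge\ \tfrac\kappa2r^{-12}-C'.$$

For fixed $t\le D$ and small $\mu$, it exceeds $ct^{-12}-C'$ whenever $|x|\le t$.

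A cell with $n\ge n_0=4D/t$ particles has at least $n^2t/(8D)$ such pairs. Choose $t$ so small that every such cell has positive potential energy. Then choose $t_0$ with $ct_0^{-12}>C'n_0^2$. A smaller cell containing a pair with $|x|\le t_0$ also has positive potential energy.

In all other cells, $|x_{ij}|>t_0$, so $r_{ij}^{12}\le(1+\eta)x_{ij}^{12}$ for small $\mu$. At the cost $\eta(U+\kappa R)$ we may replace $r$ by $|x|$ in the repulsive terms. Also $x^2/r^5\le|x|^{-3}$. The cell energy is then at least

$$\mathcal E-Bn(n-1)/D\ge-\gamma n.$$

Summing over cells and labels, and averaging over the offsets, proves (20).

## Appendix D: Trial States

Take a segment of $M$ particles at the sites $x_k=k/\lambda$. Give each particle a wave packet in $x$ with compact support of width $\sqrt\mu$. This costs $O(\mu)$ per particle in $T_x$.

In the $Y$ variables, use the ground state of the harmonic operator defining $Z$, with the added potential $\frac12\eta^2\sum_kY_k^2$. All its frequencies are at least $\eta$, so $\langle Y_k^2\rangle\le1/(2\eta)$. Closing the segment into a ring, with all periodic images, only increases the couplings. The harmonic energy is therefore at most

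$$\frac12\sum_{k=1}^M\big[\lambda^{5/2}\omega(2\pi k/M)+\eta\big].$$

Cut this Gaussian off smoothly at large $|Y_k|$, independently of $\mu$. We do so in such a way that the energy changes by at most $\eta$ and $\langle Y_k^2\rangle\le1/\eta$.

As $\mu\to0$, we have $r_{ij}\to|i-j|/\lambda$ uniformly on the support. Letting next $M\to\infty$ and $\eta\to0$ bounds the energy per particle by $\epsilon(\lambda)$. Keeping $M=2$ instead, the harmonic energy tends to $\lambda^{5/2}$, which gives the dimer energy of Sec. IV.

For positive density, place such segments end to end on the lines $y=jd$, with $d=\lambda/(\mu\tilde\rho)$. Discard the attraction between different segments. The repulsion between segments on the same line is $O(1/(\eta M))$ per particle. The core interaction between lines vanishes as $\mu\to0$.

Since $d\to\infty$, the sum of $u$ over another line is a Riemann sum. The repulsion between lines, per particle, therefore tends to

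$$\sum_{j\ge1}\frac{4\lambda}{3\mu^2(jd)^2}=\frac{2\pi^2}9\frac{\tilde\rho^2}\lambda.$$

This proves the upper bound in (17).

## References

[1] M. Schmitt et al., Nature **539**, 259 (2016).

[2] L. Chomaz et al., Rep. Prog. Phys. **86**, 026401 (2023).

[3] S. Zhang et al., Nature **651**, 601 (2026).

[4] A. Macia et al., arXiv:1209.1453; A. Macia, J. Boronat and F. Mazzanti, arXiv:1407.6960.

[5] C. Staudinger, D. Hufnagl, F. Mazzanti and R. E. Zillich, arXiv:2208.05028.

[6] J. Sánchez-Baena, arXiv:2504.02485.

[7] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004).

[8] S. Moroni and M. Boninsegni, arXiv:1412.3471; Z.-K. Lu, Y. Li, D. S. Petrov and G. V. Shlyapnikov, arXiv:1409.7737.

[9] M. Biskup, L. Chayes and S. A. Kivelson, arXiv:math-ph/0608009.

[10] E. Nielsen, D. V. Fedorov and A. S. Jensen, Phys. Rev. A **56**, 3287 (1997); A. G. Volosniev et al., arXiv:1211.3923.

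[11] D.-W. Wang, M. D. Lukin and E. Demler, arXiv:cond-mat/0608250.

[12] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969), Chap. 3.

[13] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1; J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988).

[14] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[15] M. Goldman and E. Runa, arXiv:1611.07228; S. Daneri and E. Runa, arXiv:2406.13773.

[16] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton, 1970), Chap. II.

[17] W. J. Ventevogel, Physica A **92**, 343 (1978).

[18] F. J. Dyson, Phys. Rev. **106**, 20 (1957).
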